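\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\rk{\operatorname{rk}}
\def\bl{\operatorname{bl}}
\def\lo{\operatorname{lo}}
\def\gap{\operatorname{gap}}
\def\FL{\operatorname{FL}}
\def\NC{\mathbf{NC}}
\def\Tam{\mathbf{Tam}}
\def\dref{\leq_{\mathrm{ref}}}
\def\coef#1{\left\langle#1\right\rangle}

\title[Parabolic Non-Crossing Partitions Beyond Initial Segments]{The Rank Enumeration of Parabolic Non-Crossing Partitions Beyond Initial Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krattenthaler and M\"uhle counted, by ranks, the multi-chains of $m$-divisible parabolic non-crossing partitions for the composition $(t,1,\dots,1)$. We solve this problem for non-crossing partitions in which arbitrary prescribed nodes are block minima or block maxima. This covers the core label order for every composition. For the refinement order, we treat all compositions with a single part larger than $1$, and all compositions $(a,1,\dots,1,c)$. We also determine the compositions for which Chapoton's relation between the $H$- and the $M$-triangle holds, confirming a conjecture of M\"uhle.
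\end{abstract}

\maketitle

\section{Introduction}

The enumeration of chains of non-crossing partitions of $[N]=\{1,\dots,N\}$ under the refinement order $\dref$ begins with Kreweras~\cite{Kre}. Edelman~\cite{Ede} counted multi-chains with prescribed ranks, also for \emph{$m$-divisible} partitions, whose block sizes are all multiples of $m$. In that setting $N=mn$, and a partition with $\bl(\pi)$ blocks has rank $\rk(\pi)=n-\bl(\pi)$.

Williams~\cite{Wil} and M\"uhle and Williams~\cite{MW} attached a set $\NC_\alpha$ of non-crossing partitions to each parabolic quotient of the symmetric group, that is, to each composition $\alpha$. This set carries two natural orders: refinement, and the core label order of the parabolic Tamari lattice~\cite{Mue}. They agree for $\alpha=(t,1,\dots,1)$. In this case, Krattenthaler and M\"uhle \cite[Theorem~1.1]{KM} proved that there are
\begin{equation}\label{eq:KM}
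\frac{t(mn-t+1)-s_{l+1}(t-1)}{n(mn-t+1)}\binom{n}{s_1}\binom{mn}{s_2}\cdots\binom{mn}{s_l}\binom{mn-t+1}{s_{l+1}}
\end{equation}
$m$-divisible multi-chains $\pi_1\dref\cdots\dref\pi_l$ with $\rk(\pi_i)=s_1+\dots+s_i$, where $s_1+\dots+s_{l+1}=n-t$. Their poset is isomorphic to that of the non-crossing partitions in which $1,\dots,t$ are block minima. Very recently, Ceballos and M\"uller~\cite{CM} allowed an arbitrary set of prescribed minima, for $m=1$. They determined the total number of multi-chains, the number of maximal chains, and the sum of the M\"obius function over the maximal elements. M\"uller~\cite{Mul} identified these posets with the core label orders of $\nu$-Tamari lattices for paths $\nu$ without consecutive north steps.

General parabolic quotients require prescribed minima and maxima at the same time. For $P,Q\subseteq[N]$, let $\NC_N(P,Q)$ be the set of non-crossing partitions of $[N]$ in which each element of $P$ is the minimum of its block and each element of $Q$ is the maximum of its block, ordered by refinement. By Proposition~\ref{prop:clo} below, the core label order is of this form for every $\alpha$.

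Fix $l\geq1$. The \emph{weight} of a multi-chain $\pi_1\dref\cdots\dref\pi_l$ is
\[
\prod_{B\in\pi_1}x_{|B|}\prod_{j=2}^{l}y_j^{\bl(\pi_{j-1})-\bl(\pi_j)}.
\]
It records all ranks and the block sizes of $\pi_1$. Setting $x_i=0$ for $m\nmid i$ selects the $m$-divisible multi-chains. We write $W_N(P,Q)$ for the total weight of the multi-chains in $\NC_N(P,Q)$, and $W_\alpha$ for that in $(\NC_\alpha,\dref)$. Let $X(u)$ and $Y(z)$ be the power series without constant term defined by
\begin{equation}\label{eq:XY}
X=\sum_{i\geq1}x_iu^i\prod_{j=2}^{l}(1+y_jX)^i,\qquad Y=X\bigl(z(1+Y)\bigr).
\end{equation}
The coefficients of their powers are given by a product formula, see Lemma~\ref{lem:lagrange}.

For $S=\{v_1<\dots<v_k\}\subseteq\{0,\dots,N+1\}$, put $\psi_1=u^2$ if $v_1=0$, and $\psi_1=X$ otherwise. For $i\geq2$, put $\psi_i=X$ if $v_i\in P$, and $\psi_i=1+X$ otherwise. Writing $\coef{u^d}$ for coefficient extraction and reading empty products as $1$, define
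\[
\Delta(S)=(-1)^{k-1}\det_{1\leq i,j\leq k}\Bigl(\coef{u^{j-i+1}}\psi_i\psi_{i+1}\cdots\psi_j\Bigr).
\]

\begin{theorem}\label{thm:main}
For all positive integers $N,l$ and all $P,Q\subseteq[N]$, we have
\[
W_N(P,Q)=\sum_{\mathcal F}\prod_{S\in\mathcal F}\Delta(S).
\]
The sum is over the non-crossing partitions $\mathcal F$ of $\{0,\dots,N+1\}$ whose set of block maxima equals $Q\cup\{N+1\}$ and in which $0$ and $N+1$ share a block. In particular, $W_N(P,\emptyset)$ is the single determinant $\Delta(\{0,\dots,N+1\})$.
\end{theorem}

The theorem also covers the refinement order for $\alpha=(a,1^p,c)$, where $1^p$ stands for $p$ parts equal to $1$. Once an interior part exceeds $1$, however, lower intervals in the refinement order need not be products of non-crossing partition lattices. Our second main result handles one such part, in any position. Let $\bar Y=Y(\bar z)$ and $y_{l+1}=1$, and put
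\begin{gather*}
u_j=z\prod_{i=j+1}^{l+1}(1+y_iY),\qquad \bar u_j=\bar z\prod_{i=j+1}^{l+1}(1+y_i\bar Y),\qquad \delta_j=u_j-\bar u_j,\\
\Phi_j=\prod_{i=j+1}^{l}(1+y_iY)(1+y_i\bar Y).
\end{gather*}

\begin{theorem}\label{thm:slit}
For every positive integer $l$, we have
\begin{multline*}
\sum_{p,q\geq0}\sum_{t\geq1}W_{(1^p,t,1^q)}\,z^p\bar z^qs^{t-1}\\
=\frac{Y-\bar Y}{z-\bar z}\cdot\frac1{1-s\Phi_1(Y-\bar Y)/\delta_1}\prod_{j=1}^{l-1}\frac{1-sx_1\Phi_j}{1-sx_1\Phi_{j+1}\delta_j/\delta_{j+1}}.
\end{multline*}
\end{theorem}

Formula~\eqref{eq:KM} corresponds to $P=[t]$, $Q=\emptyset$ in Theorem~\ref{thm:main}, and to $\bar z=0$ in Theorem~\ref{thm:slit}. We do not obtain a formula for the \emph{refinement} order when $\alpha$ has several parts larger than $1$ and one of them is interior. Proposition~\ref{prop:asym} shows that, for every such $\alpha$, the symmetry in $s_1,\dots,s_l$ which \eqref{eq:KM} has for $m=1$ is lost.

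After the preparations of Section~\ref{sec:prelim}, we prove the two theorems in Sections~\ref{sec:PQ} and~\ref{sec:alpha}. In Section~\ref{sec:M} we compute the $M$-triangle for all $P,Q,m$, and we prove M\"uhle's conjecture \cite[Section~5]{Mue} on Chapoton's relation. Section~\ref{sec:H} derives from this computation the description of the $H$-triangle conjectured in \cite[Section~5]{KM}, for all $m$. M\"uhle and Tzanaki~\cite{MT} have realised the same polynomial by lattice paths and have related it to the Shi arrangement, so we claim no priority for this last application.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic non-crossing partitions}

A composition $\alpha=(\alpha_1,\dots,\alpha_r)$ cuts the nodes $1,\dots,\alpha_1+\dots+\alpha_r$ into consecutive \emph{regions} of sizes $\alpha_1,\dots,\alpha_r$. We exclude the trivial case $r=1$. All parts and regions except the first and the last are \emph{interior}. We form a word by replacing each region $v_1<\dots<v_k$ with
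\[
v_1^-v_2^-\cdots v_k^-\,v_k^+\cdots v_2^+v_1^+.
\]
A \emph{chord} joins a positive letter to a later negative letter. An \emph{arc} of a partition is a pair $v<v'$ of consecutive elements of a block. The partition belongs to $\NC_\alpha$ if, for each arc, $v^+$ and $v'^-$ form a chord, and no two of these chords cross. This restates the definition in \cite[Section~3.1]{Mue}. Thus $\NC_\alpha$ is in bijection with the set of \emph{diagrams}: sets of chords without crossings and without common endpoints.

A diagram can be read as a partition in a second way. Delete the negative letters of the first region and the positive letters of the last, and fuse the two middle letters of each interior region. Number the resulting symbols $1,\dots,N_\alpha$. Let $P_\alpha$ consist of the unfused positive symbols other than $1$, and $Q_\alpha$ of the unfused negative symbols other than $N_\alpha$. Each region then becomes a run of elements of $Q_\alpha$, one symbol outside $P_\alpha\cup Q_\alpha$, and a run of elements of $P_\alpha$. The diagrams are precisely the arc sets of the members of $\NC_{N_\alpha}(P_\alpha,Q_\alpha)$. If $\alpha=(a,1^p,c)$, then symbols and nodes correspond bijectively, so that
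\begin{equation}\label{eq:ends}
(\NC_{(a,1^p,c)},\dref)\cong\NC_N\bigl([a],\{N-c+1,\dots,N\}\bigr),\qquad N=a+p+c.
\end{equation}

We recall some facts on a finite semidistributive lattice, see~\cite{RST}. For a join-irreducible $j$, let $\kappa(j)$ be the largest element whose meet with $j$ is the lower cover of $j$. Write $j\to j'$ if $j\not\leq\kappa(j')$; in particular $j\to j$. Each cover $g'\lessdot g$ is labelled by the least $j$ with $g'\vee j=g$, and then $g'=g\wedge\kappa(j)$. Let $D(g)$ be the set of labels of the lower covers of $g$. Then $g=\bigvee D(g)$, and $D$ is a bijection onto the sets of join-irreducibles with no arrow between distinct members. The labels occurring in an interval $[g',g]$ are the $j\leq g$ with $g'\leq\kappa(j)$; indeed, such a $j$ labels the cover $(g'\vee j)\wedge\kappa(j)\lessdot g'\vee j$.

Let $g_\downarrow$ be the meet of $g$ and all its lower covers, and let $\Psi(g)$ be the set of labels in $[g_\downarrow,g]$. The \emph{core label order} compares the sets $\Psi(g)$ by inclusion.

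By \cite[Theorems~1.1 and~1.3]{Mue}, the parabolic Tamari lattice $\Tam(\alpha)$ is semidistributive, its join-irreducibles correspond to the chords, and its arrows (the Galois graph) are as follows. If chords are written as pairs of positions in the word, then
\begin{equation}\label{eq:arrow}
(a,b)\to(a',b')\quad\text{if and only if}\quad a'\leq a<b'\leq b.
\end{equation}

\begin{proposition}\label{prop:clo}
The core label order of $\Tam(\alpha)$ is isomorphic to $\NC_{N_\alpha}(P_\alpha,Q_\alpha)$.
\end{proposition}

\begin{proof}
By \eqref{eq:arrow}, the sets $D=D(g)$ are exactly the diagrams. The facts above give three criteria for a chord $e$:
\begin{itemize}
\item $e\leq g$ if and only if each $f$ with $e\to f$ receives an arrow from $D$;
\item $e\leq g_\downarrow$ if and only if $e\leq g$ and $e$ sends no arrow to $D$;
\item $e\in\Psi(g)$ if and only if $e\leq g$ and there is no $f\leq g_\downarrow$ with $f\to e$.
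\end{itemize}
Call $(a_1,b_k)$ a \emph{string} if there are \emph{pieces} $(a_1,b_1),\dots,(a_k,b_k)\in D$ with $a_{i+1}=b_i+1$. Strings correspond to pairs of symbols in a common block. It thus suffices to show that $\Psi(g)$ is the set of strings.

Let $e$ be a string. If $e\to f$, then some piece has an arrow to $f$. If $f\to e$, then $f$ has an arrow to some piece. Hence $e\in\Psi(g)$.

Conversely, let $e=(a,b)\in\Psi(g)$. We claim that
\begin{equation}\label{eq:star}
\text{no $d=(c,c')\in D$ satisfies $a\leq c<b<c'$.}
\end{equation}
Otherwise put $f=(c,b)$. Whenever $f\to f'$, we have $d\to f'$ and $f'\neq d$, so that $f'\notin D$. Hence $f\leq g_\downarrow$, which contradicts $f\to e$.

Since $e\to e$, some member of $D$ has an arrow to $e$, and by \eqref{eq:star} it ends at $b$. Let $(a_1,b)$ be the longest string with $a_1\geq a$. Suppose that $a_1>a$, and put $h=a_1-1$.

If the letter in position $h$ is positive, put $f=(h,b)$. Whenever $f\to f'$, some piece different from $f'$ has an arrow to $f'$. As before, $f\leq g_\downarrow$ and $f\to e$, a contradiction.

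If that letter is negative, then $e\to(a,h)$, so some $(c,c')\in D$ satisfies $a\leq c<h\leq c'$. If $c'=h$, the string can be prolonged. If $h<c'\leq b$, then $(c,c')$ crosses a piece or shares an endpoint with one. The case $c'>b$ is excluded by \eqref{eq:star}. Hence $a_1=a$.
\end{proof}

\subsection{Generating functions for multi-chains}

The substitution argument in the next lemma is the one of \cite[Section~3]{KM}. Let $X_j(u)$ be the generating function of the multi-chains $\pi_1\dref\cdots\dref\pi_j$ of ordinary non-crossing partitions in which $\pi_j$ has exactly one block, with $u$ marking the nodes.

\begin{lemma}\label{lem:X}
We have $X_l=X$ and $X_j(u_j)=Y$ for $1\leq j\leq l+1$. The generating function of all multi-chains $\pi_1\dref\cdots\dref\pi_l$ of ordinary non-crossing partitions is $1+Y(z)$.
\end{lemma}

\begin{proof}
Clearly $X_1(u)=\sum_ix_iu^i$. The series $1+y_jX_j$ counts all multi-chains $\pi_1\dref\cdots\dref\pi_{j-1}$, with an extra factor $y_j$ for each block of $\pi_{j-1}$. Decomposing $\pi_{j-1}$ along its first block gives
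\[
X_j(u)=X_{j-1}\bigl(u(1+y_jX_j(u))\bigr).
\]
Iteration shows that $X_l$ and $X_{l+1}$ satisfy \eqref{eq:XY}, so they equal $X$ and $Y$. Downward induction from $u_{l+1}=z$ gives $X_j(u_j)=Y$.
\end{proof}

\begin{lemma}\label{lem:lagrange}
Let $N=\sum_iib_i>0$, $b=\sum_ib_i$ and $k=b-s_2-\dots-s_l$. For a power series $G$, the coefficient of $u^N\prod_ix_i^{b_i}\prod_{j=2}^ly_j^{s_j}$ in $G(X)$ is
\[
\frac1b\binom{b}{b_1,b_2,\dots}\binom N{s_2}\cdots\binom N{s_l}\coef{\zeta^{k-1}}G'(\zeta).
\]
For $G(Y)$, replace $u$ by $z$ and $G'(\zeta)$ by $G'(\zeta)(1+\zeta)^N$.
\end{lemma}

\begin{proof}
Replace each $x_i$ by $\lambda x_i$. By Lagrange inversion in $\lambda$, we have
\[
\coef{\lambda^b}G(X)=\frac1b\coef{\zeta^{b-1}}G'(\zeta)\Bigl(\sum_ix_iu^i\prod_j(1+y_j\zeta)^i\Bigr)^b,
\]
and it remains to expand the power. The series $Y$ is the series $X$ for $l+1$, with $y_{l+1}=1$.
\end{proof}

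\section{Rank enumeration in $\NC_N(P,Q)$}\label{sec:PQ}

Put $\xi_i=\coef{u^i}X$. The poset $\NC_N(P,Q)$ is an order ideal in the lattice of non-crossing partitions, so the blocks of $\pi_l$ can be refined independently. By Lemma~\ref{lem:X},
\begin{equation}\label{eq:top}
W_N(P,Q)=\sum_{\pi\in\NC_N(P,Q)}\prod_{B\in\pi}\xi_{|B|}.
\end{equation}
Call a non-crossing partition of a set $S$ \emph{closed} if $\min S$ and $\max S$ share a block.

\begin{lemma}\label{lem:det}
The number $\Delta(S)$ is the total weight of the closed non-crossing partitions of $S$ in which all elements of $P\cap S$ are block minima. Here a block $B\not\ni0$ has weight $\xi_{|B|}$, while a block containing $0$ must have two elements and has weight $1$.
\end{lemma}

\begin{proof}
We use the standard encoding of non-crossing partitions by \L ukasiewicz paths. The $i$-th step is $|B|-1$ if $v_i$ is the minimum of its block $B$, and $-1$ otherwise. The permitted $i$-th steps have the generating function $\psi_i/u$. Closed partitions correspond to the paths whose first return to height $0$ occurs at time $k$.

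Let $\beta_i$ be the weight of the paths of length $i$ whose first return occurs at time $i$. Put $e(i,j)=\coef{u^{j-i}}\psi_{i+1}\cdots\psi_j$. This is the weight of all choices of the steps $i+1,\dots,j$ with sum $0$, negative heights being allowed. The first step is non-negative and no step is less than $-1$, so a path cannot become negative before its first return. Therefore
\[
\sum_{i=1}^{j}\beta_i\,e(i,j)=e(0,j),\qquad j=1,\dots,k.
\]
This system is unitriangular, and Cramer's rule gives $\beta_k=(-1)^{k-1}\det\bigl(e(i-1,j)\bigr)=\Delta(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add the block $\{0,N+1\}$ to $\pi\in\NC_N(P,Q)$. Call a block an \emph{anchor} if its maximum lies in $Q\cup\{N+1\}$. The intervals $[\min A,\max A]$ spanned by the anchors $A$ are nested or disjoint. Let $S_A$ be the set of nodes for which $[\min A,\max A]$ is the smallest such interval containing them. The sets $S_A$ form a partition $\mathcal F$ as in the theorem. Each block of $\pi$ lies in a single $S_A$, and the partition induced on $S_A$ is counted by Lemma~\ref{lem:det}.

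Conversely, choose $\mathcal F$, and a partition as in Lemma~\ref{lem:det} for each $S\in\mathcal F$. Their union is non-crossing and consists of $\{0,N+1\}$ and a member of $\NC_N(P,Q)$. Its anchors span the intervals $[\min S,\max S]$, so it gives back $\mathcal F$. The theorem now follows from \eqref{eq:top}.
\end{proof}

For the posets in \eqref{eq:ends}, the determinants can be avoided. Put $f=z(1+Y)$ and
\[
L=\frac{Y}{z(1+Y)}=\sum_{i\geq0}\xi_{i+1}f^i,\qquad
\rho(i,j)=\sum_k\binom ik\binom jk\xi_2^k\,x_1^{i+j-2k}.
\]
Here $\xi_1=x_1$ and $\xi_2=x_2+x_1^2(y_2+\dots+y_l)$.

\begin{proposition}\label{prop:ends}
Let $P$ consist of the first $a\geq0$ and $Q$ of the last $c\geq0$ nodes, where $N=a+p+c$. Then
\[
W_N(P,Q)=\coef{z^p}\biggl((1+Y)L^{a+c}+\frac{L-x_1}{z}\sum_{i=0}^{a-1}\sum_{j=0}^{c-1}L^{i+j}\rho(a-1-i,c-1-j)\biggr).
\]
\end{proposition}

\begin{proof}
We use \eqref{eq:top}, with $z$ marking the $p$ middle nodes. Suppose first that no block meets both $P$ and $Q$. The middle nodes of the blocks of $a,a-1,\dots,1$ then occur in this order. Each of these nodes is preceded by a gap carrying an arbitrary non-crossing partition, so each of these blocks contributes $L$. The same holds for $Q$, and one further gap contributes $1+Y$.

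Otherwise, consider the innermost block meeting both sets, and let it enclose $i$ further nodes of $P$ and $j$ further nodes of $Q$. The blocks of these nodes contribute $L^{i+j}$. The block itself, with its gaps, contributes $(1+Y)\sum_k\xi_{k+2}f^k=(L-x_1)/z$. The nodes outside it can form only singletons and nested pairs, which $\rho$ counts.
\end{proof}

\begin{corollary}
For $m\geq3$ and $a,c\geq1$, the $m$-divisible multi-chains in $(\NC_{(a,1^p,c)},\dref)$ with prescribed ranks are counted by \eqref{eq:KM} with $t=a+c-1$.
\end{corollary}

\begin{proof}
Here $\xi_1=\xi_2=0$, so only $\rho(0,0)$ survives. Thus
\[
W_N(P,Q)=\coef{z^N}\frac{Y^{t+1}+Y^t}{(1+Y)^t}=\coef{z^N}Y^t(1+Y)^{1-t}.
\]
This is also the value of Proposition~\ref{prop:ends} for $P=[t]$ and $Q=\emptyset$. Apply Lemma~\ref{lem:lagrange} with $k=t+s_{l+1}$. The last factor there is
\[
\coef{\zeta^{s_{l+1}}}(t+\zeta)(1+\zeta)^{N-t}=\frac{t(N-t+1)-s_{l+1}(t-1)}{N-t+1}\binom{N-t+1}{s_{l+1}}.
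\]
The multinomial coefficients of the $m$-divisible block types with $b=n-s_1$ sum to $\binom{n-1}{b-1}=\frac bn\binom n{s_1}$, which gives \eqref{eq:KM}.
\end{proof}

\section{Rank enumeration in $(\NC_\alpha,\dref)$}\label{sec:alpha}

We first show that large interior parts change the nature of the problem.

\begin{proposition}\label{prop:asym}
Let $m=1$. In $(\NC_\alpha,\dref)$ there are at least as many chains with ranks $1,3$ as with ranks $2,3$. Equality holds if and only if all interior parts equal $1$ or $\alpha=(1,t,1)$.
\end{proposition}

\begin{proof}
Let $\pi$ have rank $3$. The refinements of $\pi$ that are non-crossing within each block form a product of non-crossing partition lattices, which has equally many atoms and coatoms. This product contains all elements of $\NC_\alpha$ below $\pi$, and all its atoms lie in $\NC_\alpha$. This proves the inequality. Equality holds in the stated cases, by \eqref{eq:ends} and because $\NC_{(1,t,1)}$ has no element of rank $3$.

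In all other cases, after reversing $\alpha$ if necessary, some interior region has nodes $b<b'$, a node $a$ to its left and nodes $c<c'$ to its right. The blocks $\{a,b,c\}$ and $\{b',c'\}$ define an element of $\NC_\alpha$. The coatom with blocks $\{a,c\}$ and $\{b',c'\}$ has crossing chords.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slit}]
Let $\alpha=(1^p,t,1^q)$. We speak of $p$ \emph{left}, $t$ \emph{central} and $q$ \emph{right} nodes. A \emph{bridge} is a block with left and right nodes but no central node. We call $j$ the \emph{level} of $\pi_j$.

\smallskip
\emph{Step 1: the top partition.} Let $\pi\in\NC_\alpha$, and let $B_k$ be the block of the $k$-th central node. The chords from left nodes to central or right nodes are nested. From the inside out, they belong to some of $B_1,\dots,B_t$, in this order, and then to the bridges, which we call $B_{t+1},B_{t+2},\dots$ accordingly. Since chords do not cross, the left nodes of $B_{k'}$ precede those of $B_k$ whenever $k<k'$. Likewise, the right nodes of $B_{k'}$ follow those of $B_k$. The nodes of the $B_k$ cut the left and the right side into gaps, and each gap carries an ordinary non-crossing partition. Conversely, every such configuration lies in $\NC_\alpha$.

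\smallskip
\emph{Step 2: its refinements.} Let $\sigma$ refine $\pi$. For $\sigma\in\NC_\alpha$ it is necessary that $\sigma$ be non-crossing within each block of $\pi$; assume this. By Step~1, a crossing can only involve chords $e$ in $B_k$ and $e'$ in $B_{k'}$, with $k<k'$, which both touch or pass the central region. If $e'$ passes it, then $e'$ encloses $e$. If both touch it, then they are nested or disjoint. If $e$ passes it and $e'$ touches it, then they cross.

A multi-chain with $\pi_l=\pi$ therefore amounts to a multi-chain in each block of $\pi$, subject to one condition:
\begin{equation}\label{eq:cond}
\parbox{.8\textwidth}{if $k<k'\leq t$ and $B_k$ contains a bridge of $\pi_j$, then the $k'$-th central node is a singleton of $\pi_j$.}
\end{equation}

\smallskip
\emph{Step 3: a single block.} Consider the multi-chains with $j$ levels whose top is a single block with one central node. Let $T_j$ be their generating function, with left nodes marked by $u_j$ and right nodes by $\bar u_j$. By Lemma~\ref{lem:X},
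\[
T_1=\frac{X_1(u_1)-X_1(\bar u_1)}{u_1-\bar u_1}=\frac{Y-\bar Y}{\delta_1}.
\]
At level $j$, such a block of level $j+1$ splits into the block of the central node, a nested sequence of bridges, and the contents of the gaps. Each left gap contributes $1+y_{j+1}Y$. There is one for each left node of the central block and the bridges, which turns $u_{j+1}$ into $u_j$, and there is one more. The right side is analogous. A bridge therefore contributes
\[
y_{j+1}\sum_{i,i'\geq1}u_j^i\bar u_j^{i'}\coef{u^{i+i'}}X_j(u)=y_{j+1}\frac{\bar u_jY-u_j\bar Y}{\delta_j}.
\]
Consequently,
\begin{equation}\label{eq:ratio}
\frac{T_{j+1}}{T_j}=\frac{(1+y_{j+1}Y)(1+y_{j+1}\bar Y)}{1-y_{j+1}(\bar u_jY-u_j\bar Y)/\delta_j}=\frac{\delta_j}{\delta_{j+1}}.
\end{equation}
If bridges are forbidden in this splitting, where $j<l$, then the factor is $\Phi_j/\Phi_{j+1}$ instead.

For $0\leq\lambda\leq\nu\leq l-1$, let $G(\lambda,\nu)$ be the part of $T_l$ in which the central node is a singleton at all levels up to $\lambda$, and no level above $\nu$ has a bridge. A bridge of the highest possible level $j$ lies in the central block of level $j+1$. So the second condition says that bridges are forbidden in the splittings with $j>\nu$. For $\lambda\geq1$, the first condition replaces $T_\lambda$ by $x_1$. The products telescope, and we get $G(\lambda,\nu)=g_\lambda h_\nu$, where
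\[
g_0=Y-\bar Y,\qquad g_\lambda=x_1\delta_\lambda\quad(\lambda\geq1),\qquad h_\nu=\Phi_{\nu+1}/\delta_{\nu+1}.
\]

\smallskip
\emph{Step 4: combining the blocks.} We add $B_1,B_2,\dots$ one at a time, marking each by $s$. The \emph{state} is the highest level at which a bridge has occurred so far, or $0$ if there is none. A singleton of one level is a singleton of all lower levels. By \eqref{eq:cond}, the next block therefore keeps the state $\lambda$ with weight $g_\lambda h_\lambda$, and moves it to $\nu>\lambda$ with weight $g_\lambda(h_\nu-h_{\nu-1})$.

Let $F_\nu$ be the generating function of the sequences ending in state $\nu$, and put $A_\nu=\sum_{\lambda\leq\nu}g_\lambda F_\lambda$. Then $A_0=g_0/(1-sg_0h_0)$. For $\nu\geq1$ we have
\[
F_\nu=sg_\nu h_\nu F_\nu+s(h_\nu-h_{\nu-1})A_{\nu-1},
\quad\text{whence}\quad
A_\nu=A_{\nu-1}\frac{1-sg_\nu h_{\nu-1}}{1-sg_\nu h_\nu}.
\]
Adding the last block $B_t$, without a factor $s$, gives $A_{l-1}h_{l-1}=A_{l-1}/\delta_l$. By Step~1, it remains to supply the bridges of $\pi_l$ and one more gap on each side. They contribute \eqref{eq:ratio} for $j=l$, which is $\delta_l/(z-\bar z)$. The total is $A_{l-1}/(z-\bar z)$, and this is the asserted product.
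\end{proof}

\section{The $M$-triangle}\label{sec:M}

Let $N=mn$, and let $\mu$ be the M\"obius function of the poset of $m$-divisible members of $\NC_N(P,Q)$. The \emph{$M$-triangle} of this poset is
\[
M(x,y)=\sum_{\sigma\dref\pi}\mu(\sigma,\pi)x^{\rk(\sigma)}y^{\rk(\pi)}.
\]
A block is \emph{inner} if it lies between two elements of another block, and \emph{outer} otherwise. The innermost block enclosing an inner block is its \emph{parent}. An inner block disjoint from $P\cup Q$ is \emph{loose}, and $\lo(\tau)$ is the number of loose blocks of $\tau$.

The next proof uses the two suborders of refinement due to Belinschi and Nica~\cite{BN} and to Josuat-Verg\`es~\cite{JV}. Biane and Josuat-Verg\`es~\cite{BJ} applied them to the classical Chapoton triangles.

\begin{theorem}\label{thm:M}
For all $m,P,Q$, we have
\[
M(x,y)=\sum_\tau(xy-y)^{\rk(\tau)}(1-y)^{\lo(\tau)},
\]
where $\tau$ runs over the $m$-divisible members of $\NC_N(P,Q)$.
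\end{theorem}

\begin{proof}
All partitions in this proof belong to the poset. Write $\tau\sqsubseteq\sigma$ if $\tau$ arises from $\sigma$ by deleting arcs. The arcs that may be deleted are those following the $m$-th, $2m$-th, \dots\ element of a block, and there are $\rk(\sigma)$ of them. Hence
\begin{equation}\label{eq:cut}
x^{\rk(\sigma)}=\sum_{\tau\sqsubseteq\sigma}(x-1)^{\rk(\tau)}.
\end{equation}
For a set $S$ of loose blocks of $\tau$, let $\tau_S$ arise by merging each member of $S$ with its parent. It belongs to the poset and has rank $\rk(\tau)+|S|$.

Let $\tau\dref\sigma$, and let $S_0$ be the set of blocks of $\tau$ that lie in the same block of $\sigma$ as their parent. These blocks are loose, and $\tau_S\dref\sigma$ if and only if $S\subseteq S_0$. Now $\tau\sqsubseteq\sigma$ fails exactly when some block of $\tau$ is enclosed by another one within the same block of $\sigma$. In that case its parent lies in this block of $\sigma$ too, since $\sigma$ is non-crossing. Thus $\tau\sqsubseteq\sigma$ if and only if $S_0=\emptyset$.

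It follows that $\sum_{S:\,\tau_S\dref\sigma}(-1)^{|S|}$ equals $1$ if $\tau\sqsubseteq\sigma$, and $0$ otherwise. With \eqref{eq:cut}, we obtain
\[
M(x,y)=\sum_\tau(x-1)^{\rk(\tau)}\sum_S(-1)^{|S|}\sum_\pi y^{\rk(\pi)}\sum_{\tau_S\dref\sigma\dref\pi}\mu(\sigma,\pi).
\]
The last sum is $1$ for $\pi=\tau_S$, and $0$ otherwise. Summing over $S$ finishes the proof.
\end{proof}

If $d$ is the largest rank, then the corresponding $F$-triangle is
\[
y^dM\Bigl(\frac{y+1}{y-x},\frac{y-x}{y}\Bigr)=\sum_\tau(1+x)^{\rk(\tau)}x^{\lo(\tau)}y^{d-\rk(\tau)-\lo(\tau)}.
\]
So the non-negativity of coefficients observed for the refinement order in \cite[Section~6]{KM} holds for the core label order of every $\alpha$. From now on let $w=x(y-1)$. Theorem~\ref{thm:M} also gives
\begin{equation}\label{eq:MH}
M\Bigl(\frac y{y-1},\frac w{1+w}\Bigr)=\sum_\tau x^{\rk(\tau)}(1+w)^{-\rk(\tau)-\lo(\tau)}.
\end{equation}

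Order the pairs $i<j$ of nodes from different regions of $\alpha$ by inclusion of the intervals $[i,j]$. The minimal pairs correspond to the $r-1$ \emph{boundaries} between regions. Following~\cite{Mue}, let $H_\alpha(x,y)$ count the antichains of this poset, with $x$ marking all pairs and $y$ the minimal ones. Part~(i) below is M\"uhle's conjecture.

\begin{theorem}\label{thm:HM}
Let $m=1$, and let $\alpha$ have $r$ parts. Consider the relation
\begin{equation}\label{eq:HM}
H_\alpha(x,y)=(1+w)^{r-1}M\Bigl(\frac y{y-1},\frac w{1+w}\Bigr).
\end{equation}
\begin{enumerate}
\item[(i)] If $M$ is the $M$-triangle of the core label order, then \eqref{eq:HM} holds if and only if at most one part of $\alpha$ exceeds $1$.
\item[(ii)] If $M$ is the $M$-triangle of the refinement order, then \eqref{eq:HM} holds if and only if $\alpha$ is of the form $(t,1,\dots,1)$ or $(1,\dots,1,t)$.
\end{enumerate}
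\end{theorem}

\begin{proof}
Write $xy=x+w$ for each minimal pair of an antichain, and remove the pairs for which $w$ is chosen. This gives $H_\alpha=\sum_Ax^{|A|}(1+w)^{\gap(A)}$, where $\gap(A)$ is the number of boundaries spanned by no member of the antichain $A$. Antichains and diagrams are both determined by their sets of left and right ends. In both cases the only condition on these sets is that they have equal size and that the $k$-th left end lies in an earlier region than the $k$-th right end, for all $k$. The two sets also determine which boundaries are spanned. Hence
\begin{equation}\label{eq:Hgap}
H_\alpha(x,y)=\sum_{\tau\in\NC_{N_\alpha}(P_\alpha,Q_\alpha)}x^{\rk(\tau)}(1+w)^{\gap(\tau)}.
\end{equation}

(i) Let $o$ be the number of outer blocks of $\tau$ disjoint from $P_\alpha\cup Q_\alpha$. Let $o'$ and $i'$ be the numbers of outer and of inner blocks meeting both $P_\alpha$ and $Q_\alpha$. A block has at most one element in each of these sets, and $|P_\alpha|+|Q_\alpha|=N_\alpha-r$. Therefore
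\[
r-1-\rk(\tau)-\lo(\tau)=\bl(\tau)-\lo(\tau)-|P_\alpha|-|Q_\alpha|-1=o-o'-i'-1.
\]
Of the statements $v\in Q_\alpha$ and $v+1\in P_\alpha$, none holds if a boundary separates $v$ and $v+1$, and exactly one holds otherwise. We apply this wherever one outer block ends and the next begins. Since $1\notin P_\alpha$ and $N_\alpha\notin Q_\alpha$, we get $\gap(\tau)=o-o'-1$. By \eqref{eq:MH} and Proposition~\ref{prop:clo}, the right-hand side of \eqref{eq:HM} is thus
\[
\sum_\tau x^{\rk(\tau)}(1+w)^{\gap(\tau)-i'(\tau)}.
\]
Comparison with \eqref{eq:Hgap} for $x,w>0$ shows that \eqref{eq:HM} holds if and only if $i'$ vanishes identically. If at most one part exceeds $1$, then all of $Q_\alpha$ precedes all of $P_\alpha$, and no block meets both. Otherwise there are $p\in P_\alpha$ and $q\in Q_\alpha$ with $p<q$, and the partition with the two arcs $(1,N_\alpha)$ and $(p,q)$ has $i'=1$.

(ii) Let $n_1$ be the number of chords, and let $c_j$ be the number of pairs of nodes with one node on either side of the $j$-th region. By \eqref{eq:Hgap}, the coefficient of $xw$ in $H_\alpha$ is $(r-2)n_1-\sum_jc_j$. The right-hand side of \eqref{eq:HM} is $\sum_\pi(1+w)^{r-1-\rk(\pi)}\chi_\pi$, where
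\[
\chi_\pi=\sum_{\sigma\dref\pi}\mu(\sigma,\pi)(x+w)^{\rk(\sigma)}w^{\rk(\pi)-\rk(\sigma)}
\]
is homogeneous of degree $\rk(\pi)$. In rank $1$ we have $\chi_\pi=x$. In rank $2$ we have $\chi_\pi=x^2-xw$ if $\pi$ has a block of size $3$, and $\chi_\pi=x^2$ otherwise. So the coefficient of $xw$ on the right is $(r-2)n_1-\sum_j\alpha_jc_j$. Hence \eqref{eq:HM} forces all interior parts to be $1$. In that case the two orders agree, and (i) applies.
\end{proof}

\section{A combinatorial description of the $H$-triangle}\label{sec:H}

We return to $P=[t]$, $Q=\emptyset$ and arbitrary $m$. The $H$-triangle of \cite{KM} is
\[
H_{n;t}^{(m)}(x,y)=(1+w)^{n-t}M\Bigl(\frac y{y-1},\frac w{1+w}\Bigr).
\]
The hyperplanes $a_j-a_i=k$, for $i<j$ and $k\in[m]$, cut the cone $a_1<\dots<a_n$ into $\frac1{mn+1}\binom{(m+1)n}{n}$ open \emph{cells}. By~\cite{Ath}, the sets $V_k=\{(i,j):a_j-a_i>k\}$ identify the cells with the geometric multi-chains of filters $(V_m,\dots,V_1)$. The multi-chains of $t$-filters of \cite[Section~5]{KM} correspond to the cells with $a_t<a_1+1$.

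By \cite[Lemma~5.5]{KM}, two multi-chains forming a cover differ in a single element. So the set $\FL(R)$ defined there for a cell $R$ consists of the pairs $(i,j)\in V_m$ such that $a_j-a_i=m$ is the only hyperplane separating $R$ from some other cell. Let $\tilde H_{n;t}^{(m)}(x,y)$ count the cells with $a_t<a_1+1$, with $x$ marking the members of $\FL(R)$ and $y$ those of the form $(i,i+1)$.

\begin{theorem}
For all $m\geq1$ and $n\geq t\geq1$, we have $\tilde H_{n;t}^{(m)}=H_{n;t}^{(m)}$.
\end{theorem}

\begin{proof}
Define $T(z)$ by $T=z(1+T)^m(1+xT)$. We show that both sides equal
\begin{equation}\label{eq:HT}
\coef{z^n}\frac{T^t(1+T)^{1-t}}{1-wT}.
\end{equation}

By \eqref{eq:MH}, $H_{n;t}^{(m)}$ counts the partitions $\tau$ with weight $x^{\rk(\tau)}$ and a factor $1+w$ for each outer block disjoint from $[t]$. Take $l=1$, $x_{mi}=x^{i-1}$, and all other $x_j=0$. Then \eqref{eq:XY} gives $Y(z)=T(z^m)$. As in the proof of Proposition~\ref{prop:ends}, each block meeting $[t]$ contributes $zL=Y/(1+Y)$, and so does each subsequent outer block with its gaps. The generating function is $(zL)^t/\bigl(1-(1+w)zL\bigr)$, and its coefficient of $z^{mn}$ is \eqref{eq:HT}.

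For $\tilde H_{n;t}^{(m)}$ we use Bernardi's encoding of cells by trees~\cite{Ber}. A cell orders the numbers $a_i+k$, and thereby the letters $(i,k)\in[n]\times\{0,\dots,m\}$. This linear order determines the cell, and it is a \emph{sketch}: we have $(i,0)<(i+1,0)$ and $(i,k)<(i,k+1)$, and $(i,k)<(j,k')$ implies $(i,k+1)<(j,k'+1)$ for $k,k'<m$.

A sketch defines an $(m+1)$-ary tree, in which $j$ is the child of type $k$ of $i$ if $(j,0)$ directly follows $(i,k)$. The unlabelled tree determines the sketch. Indeed, $(i,k)$ is followed by the next unused letter $(j,0)$ if $i$ has a child of type $k$. Otherwise it is followed by $(i',k'+1)$, where $(i',k')$ is the earliest letter with $k'<m$ for which $(i',k'+1)$ has not yet appeared. There are as many trees with $n$ vertices as cells, so cells, sketches and trees are in bijection.

Exchanging adjacent letters $(i,m)$ and $(j,0)$ in a sketch gives a sketch. Hence $(i,j)\in\FL(R)$ if and only if $j$ is the child of type $m$ of $i$. Moreover, $a_t<a_1+1$ if and only if the root starts a path of $t-1$ edges of type $0$. For $y=1$, all cells are therefore counted by $T$, and those with $a_t<a_1+1$ by
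\[
\bigl(z(1+T)^{m-1}(1+xT)\bigr)^{t-1}T=T^t(1+T)^{1-t}.
\]
Finally, $(i,i+1)\in\FL(R)$ if and only if the sketch is the concatenation of sketches on $[i]$ and on $\{i+1,\dots,n\}$. If $a_t<a_1+1$, this forces $i\geq t$. Write $xy=x+w$ for each such pair, and cut the sketch wherever $w$ is chosen. This multiplies the generating function by $1/(1-wT)$, and we arrive at \eqref{eq:HT}.
\end{proof}

Setting $x=y=1$ shows that the geometric multi-chains of $t$-filters are equinumerous with the $m$-divisible members of $\NC_{mn}([t],\emptyset)$, which is \cite[Conjecture~5.2]{KM}.

\end{document}
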